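\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\cG{{\cal G}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cS{{\cal S}}
\def\tA{{\tilde A}}
\def\tB{{\tilde B}}

\begin{document}

\title{Black hole information problem and the amount of matter--gravity entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the matter--gravity entanglement that the constraints enforce. Suppose that a state, pure or mixed, approximately satisfies the diffeomorphism constraint in $N$ cells, while its matter part alone does not. Then its distillable entanglement is at least of order $N$. Four constraints that hold to accuracy $\eps$ force entanglement exponential in $1/\eps$. Every exact solution splits into a part in which matter and geometry are separately invariant, and a part that contains maximally entangled states of every dimension in every region. For the spherical gravity--scalar system both constraints can be written as Einstein--Podolsky--Rosen conditions. In any quantization that respects this form, physical states exist, all are infinitely entangled, and the geometry alone determines them.
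\end{abstract}

\maketitle

\subsection*{Introduction}

The black hole information problem is usually posed for matter alone: a pure state collapses, and a mixed one is left when the hole has evaporated \cite{hawking}. This takes for granted that matter starts with a state of its own. In quantum gravity matter is one of two subsystems, and the constraints tie it to the other before any evolution takes place. Kay has proposed that the entanglement between the two is the physical entropy of a closed system \cite{kay}.

Husain and Terno \cite{ht,terno} examined this entanglement in the spherical gravity--scalar system. They argued from the form of the constraint operator that a generic physical state is entangled, and left open whether there are physical states other than a degenerate vacuum. Paunkovi\'c and Vojinovi\'c \cite{pv} argued formally, without symmetry reduction, that the Hamiltonian constraint excludes product states unless the action is fine-tuned. Both arguments concern pure states and exact constraints. Neither bounds the entanglement from below, since an entangled state can be arbitrarily close to a product.

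Amounts are known for exact invariance under a compact group, where Schur's lemma applies. Examples are the logarithmic entanglement of singlet mixtures \cite{lt,mlwhs,zeng} and the entanglement of fermion spins with loop quantum geometry \cite{sz}. Here I derive bounds for the diffeomorphism and Hamiltonian constraints. I first summarize the results, then give the classical constraints, the assumptions about their quantization, and the proofs.

\subsection*{Outline and summary}

The first result is a volume law at finite accuracy (Theorem~\ref{t1}). Divide space into cells, and test the diffeomorphism constraint in each cell with two transformations. Every cell in which the state passes the test, while the matter alone fails it, contributes a fixed amount of distillable entanglement. The state may be mixed, the cells may be arbitrarily correlated, and the required accuracy does not depend on their number. As a consequence, four transformations suffice to force entanglement exponential in the inverse accuracy (Corollary~\ref{c1}).

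The second result concerns exact solutions (Theorem~\ref{t2}). Their entanglement is infinite unless matter and geometry are separately invariant. In particular, it is infinite as soon as one matter--geometry correlation depends on the relative position of the two. If the scalar field is used as a clock in the Hamiltonian constraint, the only exceptions are vacuum solutions (Corollary~\ref{c2}). These two results need no symmetry reduction.

The third result uses spherical symmetry and has no exceptional sector (Theorem~\ref{t3}). The two constraints equate the scalar field to a canonical field built from the geometry. If quantization preserves this form, then physical states exist, they all look the same to the matter, and they are all distinguished by the geometry.

The split into matter and gravity is the kinematical one of \cite{ht,terno,pv}. The local operations that exhibit the entanglement are not Dirac observables, and I do not identify its amount with the Bekenstein--Hawking entropy. Nor do I construct a full quantum theory. The theorems apply to any theory that meets the stated assumptions.

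\subsection*{Classical setting}

The spatial metric is $\Lambda^2dr^2+R^2d\Omega^2$, and $\phi$ is a massless scalar field. We use the variables of \cite{ht}, with $4G=\hbar=1$, but leave $\Lambda$ unfixed. The first class constraints are
\begin{align}
C&=C_G+P_\phi\phi'\simeq0,\qquad C_G=P_RR'-\Lambda P_\Lambda', \label{C}\\
H&=H_G+\frac{1}{2\Lambda}\left(\frac{P_\phi^2}{R^2}+R^2\phi'^2\right)\simeq0 .
\end{align}
Here $H_G$ depends only on $\Lambda$, $R$ and their momenta. The constraint $C$ is a sum of a geometry term and a matter term, so diffeomorphisms act on the two sectors separately.

The full set of constraints can be brought to such a form. Define
\be
J_\pm=P_\phi/R\pm R\phi',\qquad Q_\pm=-2(\Lambda H_G\pm C_G).
\ee
Then $2(\Lambda H\pm C)=J_\pm^2-Q_\pm$. Consider a region where the spacetime gradient of $\phi$ is not null, that is, $J_+J_-\neq0$, and fix the signs $\varsigma_\pm$ of $J_\pm$. There the constraints are equivalent to
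\begin{align}
P_\phi&\simeq\Pi\equiv\frac R2\left(\varsigma_+\sqrt{Q_+}+\varsigma_-\sqrt{Q_-}\right),\label{Pi}\\
\phi'&\simeq\Phi\equiv\frac1{2R}\left(\varsigma_+\sqrt{Q_+}-\varsigma_-\sqrt{Q_-}\right).\label{Phi}
\end{align}
The right-hand sides contain only the geometry. Equation (\ref{Pi}) is the constraint of Kucha\v r and Romano \cite{kr}. It has a counterpart without symmetry, which is used in the loop quantization of \cite{dgkl}.

Let $\cS$ be the space of pairs $s=(u,v)$ of smooth real functions with compact support, and set
\[
m_s=\int(uP_\phi+v\phi')\,dr,\qquad g_s=\int(u\Pi+v\Phi)\,dr .
\]
For $t=(\bar u,\bar v)$ we have
\be
\{m_s,m_t\}=\sigma(s,t)\equiv\int(v\bar u'-\bar vu')\,dr .
\ee
The form $\sigma$ is nondegenerate on the pairs supported in any given interval.

The brackets of the $g_s$ follow by an argument of Brown and Kucha\v r \cite{bk}. The constraints $m_s-g_s$ are invertible combinations of $H$ and $C$, so they are first class. Their bracket $\sigma(s,t)+\{g_s,g_t\}$ therefore vanishes on the constraint surface. It does not involve the matter, and Eqs.~(\ref{Pi}) and (\ref{Phi}) can be solved for the matter over every geometry with $Q_\pm>0$. Hence it vanishes identically:
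\be
\{g_s,g_t\}=-\sigma(s,t).\label{mirror}
\ee
Thus the geometry contains a mirror image of the scalar field. The constraints $m_s\simeq g_s$ are Einstein--Podolsky--Rosen conditions between the field and its image.

\subsection*{Quantization}

Let $\cG$ and $\cM$ be commuting von Neumann algebras of geometry and matter operators. A state is a unit vector $\Psi$, and $\la X\ra=\la\Psi|X|\Psi\ra$. This covers two cases.

For a density matrix on the kinematical space $\cH_G\otimes\cH_M$, the vector $\Psi$ is a purification, and $\cG$ and $\cM$ are the full operator algebras of the two factors. Exact solutions are typically not normalizable in that space. Following \cite{gh}, we take them to be positive normalized functionals on the kinematical operators, and $\Psi$ is then the Gelfand--Naimark--Segal (GNS) vector.

Let $\Gamma$ be the identity component of the group of smooth, compactly supported diffeomorphisms of the half-line $r>0$. Let $\Gamma(I)$ be the corresponding group of an open interval $I$. Intervals are always bounded and away from the origin. The quantum form of Eq.~(\ref{C}) is the following assumption.

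\smallskip
\noindent\textbf{(D)} \emph{$\Gamma$ has unitary representations $U_f\in\cG$ and $V_f\in\cM$, and the gauge transformations are $U_fV_f$.}
\smallskip

No continuity is required. Thus (D) holds in the polymer representation, before a lattice is fixed, where diffeomorphisms move the points that carry excitations. Everything that we derive from (D) alone holds for any matter content. It also holds on $\mathbb R^3$ without symmetry, with balls in place of intervals.

Two numbers describe the response of a state to $f$:
\be
\eps(f)=\|(U_fV_f-1)\Psi\|,\qquad \kappa(f)=\|(V_f-1)\Psi\| .
\ee
The first is the violation of the constraint. The second measures how much the state changes when only the matter is moved. They satisfy $\eps(f^{-1})=\eps(f)$ and
\begin{gather}
\eps(fh)\le\eps(f)+\eps(h),\label{sub}\\
|\kappa(hfh^{-1})-\kappa(f)|\le2\eps(h).\label{conj}
\end{gather}
To get (\ref{conj}), write $\kappa(hfh^{-1})=\|(V_f-1)V_h^\dag\Psi\|$ and replace $V_h^\dag\Psi$ by $U_h\Psi$, which is at distance $\eps(h)$ from it.

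Ordinary correlations bound $\kappa$ from below. For $X\in\cG$ and $Y\in\cM$ of norm at most one,
\be
\big|\la XY\ra-\la X\,V_fYV_f^\dag\ra\big|\le2\kappa(f),\label{corr}
\ee
because the second term is the expectation of $XY$ in $V_f^\dag\Psi$.

To measure entanglement, consider all states of two finite registers that can be prepared from $\Psi$ by local operations and classical communication, with Kraus operators from $\cM$ and from $\cG$. Let $E$ be the supremum of their distillable entanglement, in ebits. On $\cH_G\otimes\cH_M$ this is a lower bound on the usual distillable entanglement. For a pure state it is therefore a lower bound on the entropy of the matter. We use the hashing inequality \cite{dw}: the distillable entanglement of finite systems $M$ and $G$ is at least $-S(M|G)=S(G)-S(MG)$.

Finally, we need test transformations. A \emph{cell} is a closed interval together with $a,b\in\Gamma$ that are supported in it and satisfy
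\be
aba^{-1}=b^2.\label{bs}
\ee
A standard flattening construction gives such a pair, with $b\neq\mathrm{id}$, in any interval. Parametrize the interior by $0<x<1$, and put
\be
y=\sinh w,\qquad w=e^{1/(1-x)}-e^{1/x}.\label{y}
\ee
Then $y$ ranges over $\mathbb R$, and
\[
\partial_y=\frac{1}{w'\cosh w}\,\partial_x,\qquad y\partial_y=\frac{\tanh w}{w'}\,\partial_x .
\]
All derivatives of $1/w'$ vanish at the ends, and those of $\tanh w$ and $1/\cosh w$ are bounded. So both fields extend smoothly by zero. Their flows contain $a:y\mapsto2y$ and $b:y\mapsto y+1$, which satisfy (\ref{bs}). In $\mathbb R^3$ we apply these maps to the radial coordinate of a shell around any point.

\subsection*{Physical states and entanglement}

\textit{Approximate solutions.} We begin with a protocol that turns approximate symmetries into Bell pairs. It is a filtered variant of the swap isometry of self-testing \cite{mys}. That approximate group relations can force entanglement is also the idea of \cite{sv}.

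\begin{lemma}\label{l1}
Let $g$ be a continuous map of the unit circle to itself. Let $F$ map the circle to $[0,1]$, with $F(z)F(g(z))=0$ and $|F(z)-F(z')|\le\ell|z-z'|$. Let $A,B\in\cM$ and $\tA,\tB\in\cG$ be unitaries with $ABA^\dag=g(B)$ and $\tA\tB\tA^\dag=g(\tB)$. Put
\begin{gather*}
\alpha=\|(A\tA-1)\Psi\|,\qquad \beta=\|(B-\tB)\Psi\|,\\
m=\|F(B)^2\Psi\| .
\end{gather*}
Given $N$ such sets of data, with operators from different sets commuting,
\be
E\ge\sum_{k=1}^N\left(\tfrac12m_k^2-2\alpha_k^2-8\ell_k^2\beta_k^2\right).
\ee
\end{lemma}

\begin{proof}
Consider one set. Each side fills a qubit by a filter,
\[
K=\sum_{i=0}^1|i\ra\otimes F(B)A^{-i},\qquad L=\sum_{j=0}^1|j\ra\otimes F(\tB)\tA^{-j}.
\]
Since $F(B)A^\dag=A^\dag F(g(B))$, we have
\[
K^\dag K=F(B)^2+F(g(B))^2\le1 .
\]
So $K$ and $(1-K^\dag K)^{1/2}$ describe success and failure of a local operation, and likewise for $L$. If both succeed, the unnormalized state is $\sum|ij\ra\otimes\Psi_{ij}$, where
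\[
\Psi_{ij}=F(B)F(\tB)A^{-i}\tA^{-j}\Psi .
\]

The unitaries $B$ and $\tB$ commute, and their joint spectral measure gives $\|[F(B)-F(\tB)]\Psi\|\le\ell\beta$. Hence
\[
\|\Psi_{00}\|\ge m-\ell\beta,\qquad\|\Psi_{11}-\Psi_{00}\|\le\alpha .
\]
Since $F(g(B))F(B)=0$,
\[
\Psi_{10}=A^\dag F(g(B))\,[F(\tB)-F(B)]\Psi ,
\]
so $\|\Psi_{10}\|\le\ell\beta$. In the same way $\|\Psi_{01}\|\le\ell\beta$.

Let $q_+=\frac12\|\Psi_{00}+\Psi_{11}\|^2$ be the weight of the Bell state $(|00\ra+|11\ra)/\sqrt2$, and $q_-$ the total weight of the other three. The estimates above give $m\le\sqrt{q_+/2}+\ell\beta+\alpha/2$, and so
\be
q_+\ge m^2-\alpha^2-4\ell^2\beta^2,\qquad q_-\le\tfrac12\alpha^2+2\ell^2\beta^2.\label{q}
\ee

Now run the filters of all $N$ sets and announce the outcomes. Let $Z_k$ record whether both filters of set $k$ succeeded. If they did, dephase the qubits $M_k,G_k$ in the Bell basis by a random bilateral Pauli operation. Otherwise reset them to $|00\ra$. The operations of different sets commute and preserve the trace, so the state of $M_kG_kZ_k$ is the one obtained from set $k$ alone. Hashing and strong subadditivity give
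\begin{align*}
E&\ge-S(M_1\dots M_N|G_1Z_1\dots G_NZ_N)\\
&\ge-\textstyle\sum_kS(M_k|G_kZ_k).
\end{align*}
Each term contributes $(q_++q_-)(1-h)$, where $h$ is the entropy of the four normalized Bell weights. Bound $h$ by the cross entropy with $(\frac34,\frac1{12},\frac1{12},\frac1{12})$. The contribution is then at least
\[
q_+\log_2\tfrac32-q_-\log_26\ge\tfrac12q_+-3q_- .
\]
Inserting (\ref{q}) completes the proof.
\end{proof}

\begin{theorem}\label{t1}
Assume (D). For every state and any $N$ disjoint cells $(a_k,b_k)$,
\be
E\ge\sum_{k=1}^N\left[\frac{\kappa(b_k)^2}{100}-3\,\eps(a_k)^2-200\,\eps(b_k)^2\right].\label{main}
\ee
\end{theorem}

\begin{proof}
In each cell take $A=V_a$, $B=V_b$, $\tA=U_a$, $\tB=U_b^\dag$ and $g(z)=z^2$. Then $\alpha=\eps(a)$ and $\beta=\eps(b)$. Operators of different cells commute. Write $\kappa=\kappa(b)$, and let $\mu$ be the spectral weight of $B$ on the half-circle $\mathrm{Re}\,z<0$.

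On the unit circle, $|1-z^2|^2\ge2|1-z|^2$ if $\mathrm{Re}\,z\ge0$, and $|1-z^2|^2\ge2|1-z|^2-8$ everywhere. Together with (\ref{conj}) and (\ref{bs}) this gives
\[
2\kappa^2-8\mu\le\kappa(b^2)^2\le(\kappa+2\alpha)^2\le\tfrac32\kappa^2+12\alpha^2 .
\]
Hence $\mu\ge\kappa^2/16-3\alpha^2/2$.

Each of the open arcs
\[
(72^\circ,144^\circ),\qquad(120^\circ,240^\circ),\qquad(216^\circ,288^\circ)
\]
is disjoint from its image under doubling. For each arc let $F$ vanish outside it, rise linearly to $1$ within $12^\circ$ of either end, and equal $1$ in between. Then $F(z)F(z^2)=0$ and $\ell=1/(2\sin6^\circ)<5$.

The three sets where $F=1$ cover $[84^\circ,276^\circ]$. So one of the three choices has $m^2\ge\mu/3\ge\kappa^2/48-\alpha^2/2$. With that choice the term in Lemma~\ref{l1} is at least $\kappa^2/96-\frac94\alpha^2-200\beta^2$.
\end{proof}

The constants are not optimized, but the linear growth in $N$ cannot be improved. To see this, let $|y\ra$ be a polymer excitation at the point with coordinate (\ref{y}). In each cell take the equal superposition of the states $|y\ra_G|y\ra_M$ with
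\[
y=2^{-j}(n+\sqrt2),\qquad0\le j<D,\quad0\le n<2^D .
\]
This is a partial group average of a matter excitation that sits on a geometry excitation. Each of $a$ and $b$ moves at most a fraction $1/D$ of these points out of the set, so $\eps(a)^2,\eps(b)^2\le2/D$. Also $\kappa(b)^2=2$, because $V_b$ separates the two excitations. For fixed $D\ge5\times10^4$ the bound (\ref{main}) exceeds $N/100$, while the entropy is $N(D+\log_2D)$.

A few diffeomorphisms already generate many cells. Fix a cell $(a,b)$ with interval $I$. Choose $t_0,t_1\in\Gamma$ that map $I$ onto disjoint subintervals of $I$.

\begin{corollary}\label{c1}
Assume (D), and let $\kappa=\kappa(b)>0$. If $\eps(a)$, $\eps(b)$, $\eps(t_0)$ and $\eps(t_1)$ are at most $\eps$, with $0<\eps\le\kappa/200$, then
\be
E\ge\frac{\kappa^2}{600}\,2^{\kappa/(400\eps)} .
\ee
If all four vanish, then $E=\infty$.
\end{corollary}

\begin{proof}
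The $2^n$ words $w$ of length $n$ in $t_0,t_1$ give disjoint cells $(waw^{-1},wbw^{-1})$. By (\ref{sub}) their constraint violations are at most $(2n+1)\eps$. By (\ref{conj}), $\kappa(wbw^{-1})\ge\kappa-2n\eps$.

Take the largest $n$ with $(2n+1)\eps\le\kappa/200$, so that $n>\kappa/(400\eps)-3/2$. Each term of (\ref{main}) is then at least
\[
\kappa^2\left(\frac{0.995^2}{100}-\frac{203}{40000}\right)>\frac{\kappa^2}{210},
\]
and $210\cdot2^{3/2}<600$. For the last claim let $\eps\to0$.
\end{proof}

The corollary is a necessary condition. It does not assert that a given kinematical space contains such states for every $\eps$.

\medskip
\textit{Exact solutions.} Here we use the standard link between traces and maximal entanglement \cite{ksw}. Facts about von Neumann algebras are taken from \cite{kadison}.

\begin{lemma}\label{l2}
Let $\cA\subset\cM$ be generated by unitaries $V$, each with a unitary partner $\tilde V\in\cG$ such that $V\Psi=\tilde V\Psi$. Then $\la\cdot\ra$ is a trace on $\cA$. Suppose that $\cA$ contains $d\times d$ matrix units $e_{ij}$, and put $Q=\sum e_{ii}$. Then local operations built from the $V$ and $\tilde V$ produce a perfect maximally entangled state of dimension $d$ on the component $Q\Psi$, that is, with probability $\la Q\ra$.
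\end{lemma}

\begin{proof}
We also have $V^\dag\Psi=\tilde V^\dag\Psi$. For $Y\in\cM$ it follows that $\la VY\ra=\la\tilde VY\ra=\la Y\tilde V\ra=\la YV\ra$. So the state is a trace on $\cA$, and likewise on the algebra $\tilde\cA$ of the partners.

The support of a normal trace is central. Identifying operators that agree on $\Psi$ therefore only discards a direct summand of each algebra, and it makes the traces faithful.

Since $V_1V_2\Psi=\tilde V_2\tilde V_1\Psi$, the map $V\mapsto\tilde V$ extends to a trace-preserving $*$-anti-isomorphism of polynomials. It then extends to the weak closures, $x\mapsto\tilde x$, with $x\Psi=\tilde x\Psi$. The operators $e'_{kl}=\widetilde{e_{lk}}$ are matrix units in $\tilde\cA$, with $\sum e'_{kk}\Psi=Q\Psi$ and
\[
\la e_{ij}e'_{kl}\ra=\la e_{ij}e_{lk}\ra=\la Q\ra\,\delta_{ik}\delta_{jl}/d .
\]
So the filters $\sum|i\ra\otimes e_{1i}$ and $\sum|k\ra\otimes e'_{1k}$ succeed together, with probability $\la Q\ra$, and leave $\sum|ii\ra/\sqrt d$.
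\end{proof}

\begin{theorem}\label{t2}
Assume (D), and let $U_fV_f\Psi=\Psi$ for all $f\in\Gamma$. Let $P\in\cM$ project on the vectors fixed by all $V_f$, and put $p=\la P\ra$.

(a) $P\Psi$ is fixed by $U_f$ and by $V_f$ separately.

(b) For every interval $I$ and every $d$, local operations built from $U_f$ and $V_f$ with $f\in\Gamma(I)$ extract a perfect maximally entangled state of dimension $d$ from $(1-P)\Psi$.

(c) $\la V_f\ra=p$ for every $f\neq\mathrm{id}$.
\end{theorem}

Part (c) is the analogue for $\Gamma$ of a theorem of Dudko and Medynets \cite{dm} on characters of Thompson-like countable groups. We obtain it from the proof of (b). The only external input about $\Gamma(I)$ is that it equals its commutator subgroup \cite{thurston}.

\begin{proof}
For (a), note that $U_fP\Psi=PU_f\Psi=PV_f^\dag\Psi=P\Psi$.

Let $\cN$ be generated by all $V_f$, and $\cN(I)$ by those with $f\in\Gamma(I)$. Lemma~\ref{l2} applies, with partners $U_f^\dag$. As in its proof, we identify elements of $\cN$ that agree on $\Psi$, so that the trace is faithful.

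Let $P_I\in\cN(I)$ project on the vectors fixed by $V_f$ for all $f\in\Gamma(I)$. Any two intervals are related by an element of $\Gamma$, so all $P_I$ have the same trace. If $I\subset J$, then $P_I\ge P_J$, and hence $P_I=P_J$. Any two intervals lie in a third, and every $f$ lies in some $\Gamma(I)$. Therefore
\be
P_I\Psi=P\Psi\quad\text{for every interval }I.\label{PI}
\ee

On an abelian summand of $\cN(I)$ all commutators of $\Gamma(I)$ act trivially, and so does the whole group. Thus $(1-P)\cN(I)$ has no abelian summand. If it is nonzero, it therefore contains a unital copy of one of the matrix algebras $M_2$, $M_3$ or $M_2\oplus M_3$.

Apply this to $n$ disjoint subintervals of $I$. The $n$ copies commute, so every unital representation of $(1-P)\cN(I)$ has dimension at least $2^n$. Since $n$ is arbitrary, there is no finite-dimensional one, and hence no summand of finite type I. The algebra has a faithful trace, so it is of type II$_1$. It then contains matrix units $e_{ij}$ of every size $d$ with $\sum e_{ii}=1-P$. Lemma~\ref{l2} gives (b).

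For (c), choose $I$ disjoint from $f(I)$. Put $e_i=e_{ii}$ and $\hat e_i=V_fe_iV_f^\dag$. The $\hat e_i$ commute with $\cN(I)$. By the trace property $\la e_j\hat e_i\ra$ does not depend on $j$, so $\la e_i\hat e_i\ra\le\la\hat e_i\ra/d$. Moreover,
\[
\la(1-P)V_f\ra=\sum_i\la e_iV_fe_i\ra=\sum_i\la e_i\hat e_iV_f\ra .
\]
Each $e_i\hat e_i$ is a projection, so the modulus of this sum is at most $\sum_i\la e_i\hat e_i\ra\le1/d$. Letting $d\to\infty$ gives $\la V_f\ra=\la PV_f\ra=p$.
\end{proof}

Thus $\kappa(f)^2=2(1-p)$ for all $f\ne\mathrm{id}$. If the left-hand side of (\ref{corr}) is nonzero for a single choice of $X$, $Y$ and $f$, then $p<1$ and $E=\infty$. The component $(1-P)\Psi$ then violates the Clauser--Horne--Shimony--Holt inequality maximally in every interval.

The case $p=0$ is consistent with (D). For example, let $V$ and $U$ be the left and right regular representations on $\ell^2(\Gamma)$, and let $\Psi$ be concentrated at the identity.

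By contrast, an exact solution that is a density matrix on $\cH_G\otimes\cH_M$ has $p=1$. Its matter density matrix commutes with all $V_f$, and its eigenspaces with nonzero eigenvalue are finite-dimensional. This leaves no summand of type II$_1$. Solutions with $p<1$ are therefore too entangled to be normalizable.

\medskip
\textit{The Hamiltonian constraint.} We now identify the component $P\Psi$ when the Hamiltonian constraint is imposed in the form (\ref{Pi}). Let $T_u\in\cM$ represent $\exp(i\int uP_\phi)$, so that
\[
T_uT_w=T_{u+w},\qquad V_fT_uV_f^\dag=T_{u\circ f^{-1}} .
\]
Let the unitary $X_u\in\cG$ represent $\exp(i\int u\Pi)$. No algebraic relations among the $X_u$ are needed.

\begin{corollary}\label{c2}
In Theorem~\ref{t2}, suppose also that $T_u\Psi=X_u\Psi$ for all smooth $u$ of compact support. Then $T_uP\Psi=X_uP\Psi=P\Psi$ for all $u$.
\end{corollary}

\begin{proof}
Choose $I$ disjoint from the support of $u$. Then $T_u$ commutes with $P_I$, and (\ref{PI}) gives
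\[
T_uP\Psi=P_IT_u\Psi=X_uP_I\Psi=X_uP\Psi .
\]
The last vector is fixed by every $V_f$. Hence $T_{u\circ f^{-1}}P\Psi=V_fT_uP\Psi=T_uP\Psi$, so $P\Psi$ is fixed by $T_{u\circ f^{-1}-u}$ for all $u$ and $f$.

Every test function has this form. Given $u$, take $c>\max|u'|$, let $f^{-1}(r)=r+u(r)/c$, and let the test function $w$ equal $cr$ on the support of $u$. Then $w\circ f^{-1}-w=u$. On $\mathbb R^3$ use a Cartesian coordinate in place of $r$.
\end{proof}

So $P\Psi$ has no scalar momentum, and its geometry obeys the vacuum constraints $C_G=\Pi=0$. Every physical state in this formulation is either a vacuum solution or infinitely entangled.

In spherical symmetry we can instead impose both (\ref{Pi}) and (\ref{Phi}). These already contain the radial constraint. In place of (D) we then assume that the bracket (\ref{mirror}) is quantized without anomaly.

\smallskip
\noindent\textbf{(W)} \emph{There are unitaries $W_s\in\cM$ and $X_s\in\cG$, representing $e^{im_s}$ and $e^{ig_s}$, with}
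\[
W_sW_t=e^{-i\sigma(s,t)/2}W_{s+t},\quad X_sX_t=e^{i\sigma(s,t)/2}X_{s+t}.
\]
The constraints $Z_s=W_sX_s^\dag$ then represent the abelian group $\cS$. A state is physical if $Z_s\Psi=\Psi$ for all $s$.

This is a stronger assumption than (D), in that I do not construct the $X_s$ from operators for $\Lambda$, $R$ and their momenta. It also does not enforce $Q_\pm>0$, much as the polymer representation does not enforce $R>0$.

\begin{theorem}\label{t3}
Assume (W).

(a) If $X_s$ and $W_s$ act on $\cH_G$ and $\cH_M$, physical states exist as weak$^*$ limits of normalizable states.

(b) Every physical state has $\la W_s\ra=0$ for $s\ne0$. Its restriction to $\cG$ determines it on the algebra generated by $\cG$ and the $W_s$.

(c) Every physical state yields, with certainty, a perfect maximally entangled state of any dimension in any interval.

(d) For $k=1,\dots,N$, let $s_k,t_k$ be supported in the $k$th of $N$ disjoint intervals, with $\sigma(s_k,t_k)=\pi$. Then every state obeys
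\[
E\ge\sum_k\Big[\tfrac16-2\|(Z_{s_k}-1)\Psi\|^2-32\|(Z_{t_k}-1)\Psi\|^2\Big].
\]
\end{theorem}

\begin{proof}
(a) The joint spectrum of the $Z_s$ is a nonempty closed subset of the compact dual of the discrete group $\cS$. Conjugation by $W_t$ multiplies $Z_s$ by $e^{-i\sigma(t,s)}$, so the spectrum is invariant under these characters. They form a subgroup that separates the points of $\cS$, and so they are dense in the dual. Hence the spectrum contains the trivial character.

Any finite set of constraints can therefore be satisfied to any accuracy by a unit vector. A weak$^*$ cluster point of these vector states has $\la Z_s\ra=1$ for all $s$, and its GNS vector is physical.

(b) Since $W_s\Psi=X_s\Psi$, Lemma~\ref{l2} makes the state a trace on the algebra of the $W_s$. So $\la W_s\ra=\la W_tW_sW_t^\dag\ra=e^{-i\sigma(t,s)}\la W_s\ra$ for all $t$, which forces $\la W_s\ra=0$ for $s\neq0$. For $Y\in\cG$ we have $\la YW_s\ra=\la YX_s\ra$, and such products span the joint algebra.

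(c) By (b), the vectors $W_s\Psi$ with $s$ supported in the interval are orthonormal. Expand a central element of the algebra of these $W_s$ in this basis. Conjugation by $W_t$ shows that only the term $s=0$ survives. The algebra is thus an infinite-dimensional factor with a trace, hence of type II$_1$. Lemma~\ref{l2} applies with $\la Q\ra=1$.

(d) Use Lemma~\ref{l1} with $A=W_s$, $B=W_t$, $\tA=X_s^\dag$, $\tB=X_t$ and $g(z)=-z$. Take three open half-circles with centers $120^\circ$ apart, and let $F$ rise to $1$ within $30^\circ$ of the ends. Then $\ell=1/(2\sin15^\circ)<2$. The three sets where $F=1$ cover the circle, so one choice has $m^2\ge1/3$.
\end{proof}

Terno \cite{terno} concluded that a collapse cannot start from matter of zero entropy. Theorems~\ref{t1} and \ref{t2} show that, once matter is correlated in position with the geometry, its entanglement is extensive at finite accuracy and infinite when the constraints are exact. Under (W), discarding the geometry loses all information about the physical state, while discarding the local matter fields loses none. This holds before any black hole forms, so the mixedness of these fields cannot by itself signal information loss. Whether the gravitationally dressed radiation at infinity is pure remains a separate, dynamical question.

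\end{document}
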